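\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\eh}{\widehat e}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}[1]{{:}#1{:}}
\title[Kac--Wakimoto hierarchies for resolutions]{Kac--Wakimoto hierarchies for the Calabi--Yau resolutions of types $D$ and $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The minimal resolution of a du Val singularity, multiplied by an affine line, is a Calabi--Yau threefold with a volume-preserving circle action. In types $D$ and $E$ this threefold is not toric. We identify the integrable hierarchy of its equivariant Gromov--Witten theory: in explicit variables, the all-genus descendant potential is a tau function of the homogeneous Kac--Wakimoto hierarchy of the same Dynkin type. The root lattice acts by translating the K\"ahler class. The proof writes the vertex operators through periods of an extended affine Weyl group, whose local expansions are normalized at a partial large-radius limit. As a consequence, the potential with arbitrary descendant insertions satisfies a bilinear difference equation for every lattice vector of square length four.
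\end{abstract}
\maketitle

\section{Introduction}
Fix a root system $\Phi$ of type $D_l$ with $l\geq4$, or of type $E_l$ with $l=6,7,8$. Let $\Lambda$ be its root lattice and put $\h=\Lambda\otimes\C$. We identify $\h$ with its dual by the invariant form for which roots have square length two, and write $a(b)=(a,b)$. If $Z$ denotes the minimal resolution of the corresponding singularity $\C^2/G$, our target is
\[
 Y=Z\times\C.
\]
Dilations of $\C^2$ induce an action of $T=\C^*/\{\pm1\}$ on $Z$, of weight $1$ on $\wedge^2TZ$. We let $T$ act on the line with weight $-1$. All invariants are defined by localization, with the equivariant parameter set equal to $1$.

Since the Witten--Kontsevich theorem \cite{Kontsevich}, a basic problem for a given target has been to find an explicit integrable hierarchy solved by its descendant potential. Okounkov--Pandharipande \cite{OP} obtained the $2$-Toda hierarchy for the equivariant projective line. For local targets, Zhou \cite{Zhou} and Kazarian \cite{Kazarian} related Hodge integrals to the KP hierarchy. Brini \cite{Brini} and Brini--Carlet--Romano--Rossi \cite{BCRR} proposed reductions of $2$-Toda for a family of toric Calabi--Yau threefolds. In type $A$ the threefold $Y$ is toric with a rational mirror curve, so KP integrability follows from remodeling \cite{FLZ} and the theorem of Alexandrov--Bychkov--Dunin-Barkowski--Kazarian--Shadrin \cite{ABDKS}.

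Kac--Wakimoto \cite{KW} attach a hierarchy to each vertex operator realization of the basic representation of an affine Lie algebra. The principal realization governs simple singularities, by Givental--Milanov and Frenkel--Givental--Milanov \cite{GM,FGM}. Another realization governs Fano orbifold lines, by Milanov--Shen--Tseng \cite{MST}. For the resolutions, Bryan--Gholampour \cite{BG} computed the quantum product, and Brini--Ma--Strachan \cite{BMS} identified it with the dual product of a Dubrovin--Zhang Frobenius manifold \cite{DZ}. In type $D$, Brini--Ma \cite{BM} proved the higher-genus quantum McKay correspondence and Fang--Lan \cite{FL} proved all-genus mirror symmetry. To our knowledge, the hierarchy of $Y$ has not been identified in any of the types $D$ and $E$. We determine it for all of them.

Identify each simple root $\alpha_j$ with the equivariant class $[E_j]$ of its exceptional curve. The fixed locus of $Y$ consists of the trivalent curve $E_*$ and $l-1$ isolated points. Let $\mathcal P$ consist of these points and one point $P_*\in E_*$. Write $m(P)$ for the distance of $P$ from $E_*$ along its arm, with $m(P_*)=0$. The restrictions $\ell_P(t)=t|_P$, for $P\in\mathcal P$, form a basis of $\h^*=\h$. We introduce times $p_n\in\h$ and constants
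\[
 p_n=\sum_{P\in\mathcal P}T_{P,n}\,\ell_P,\qquad
 b_{m,n}=(-1)^{(m+1)n}\binom{(m+1)n}{n}\qquad(n\geq1).
\]
Let $\mathcal D=\exp\sum_g(-1)^{g-1}\eps^{2g-2}F_g$ be the total descendant potential of $Y$. The Novikov symbols are absorbed into a background class $t\in\h$ by the divisor equation. For $a\in\Lambda$ put
\begin{equation}\label{eq:tau}
 \tau_a(p)=\mathcal D\Bigl(t+\eps a+\eps\sum_{P,n}
    n\,b_{m(P),n}T_{P,n}\frac{[P]}{1+n\psi}\Bigr).
\end{equation}
The insertion $(1+n\psi)^{-1}$ means $(1-\psi/z)^{-1}$ continued rationally to $z=-1/n$; we show that no pole occurs there. In \eqref{eq:tau} we include the usual unstable term
\[
 \int_{\M_{0,2}}\frac1{(1+n\psi_1)(1+n'\psi_2)}=-\frac1{n+n'},
 \qquad n,n'\geq0,\quad n+n'>0.
\]

For $a\in\h$, let $a^{\rm ev}$ be the part of its simple-root expansion supported at even distance from the trivalent node. The bicharacter
\[
 \sigma(a,b)=(-1)^{(a^{\rm ev},b)},\qquad a,b\in\Lambda,
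\]
satisfies $\sigma(a,b)\sigma(b,a)=(-1)^{(a,b)}$, so it is a cocycle for the Frenkel--Kac construction \cite{FK}. Write $[\lambda]=(\lambda^n/n)_{n\geq1}$ and
\[
 \mathsf h(\lambda)=a-b+\sum_{n\geq1}n(p_n-p_n')\lambda^{-n}
       +\sum_{n\geq1}\lambda^n(\nabla_{p_n}-\nabla_{p_n'}).
\]
With normal ordering placing derivatives on the right, define
\begin{align}\label{eq:hirota}
 \mathcal S_{a,b}(\lambda)
 ={}&\sum_{\beta\in\Phi}\sigma(\beta,\beta+a-b)\,
  \lambda^{2-(\beta,a-b)}e^{\sum_n(\beta,p_n-p_n')\lambda^{-n}}\,
  \tau_{a-\beta}(p-\beta[\lambda])\,\tau_{b+\beta}(p'+\beta[\lambda])\\
 &-\tfrac12\no{(\mathsf h(\lambda),\mathsf h(\lambda))}\,\tau_a(p)\tau_b(p').\notag
\end{align}
The constant term of this series is the $(a,b)$ component of the affine Casimir operator applied to $\tau\otimes\tau$. The \emph{homogeneous Kac--Wakimoto hierarchy} is the system $[\lambda^0]\mathcal S_{a,b}=0$, $a,b\in\Lambda$. The exponential of the terms of negative order in $\eps$ is a common factor of \eqref{eq:hirota}. We remove it and read the equations coefficientwise in $\eps,p,p'$.

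Our main result is contained in Theorem~\ref{thm:hirota} and Corollary~\ref{cor:complete}.
\begin{introtheorem}
In every type $D$ or $E$, the series $\mathcal S_{a,b}(\lambda)$ contains only negative powers of $\lambda$. In particular, $(\tau_a)_{a\in\Lambda}$ is a tau function of the homogeneous Kac--Wakimoto hierarchy of type $\Phi$. Together with the quantum product, it determines all equivariant descendant invariants of $Y$.
\end{introtheorem}

Some of the equations require no change of variables. The next statement is Theorem~\ref{thm:difference}.
\begin{introtheorem}
Let $\mathbf t=t+\eps\mathbf u(\psi)$, where $\mathbf u$ is an arbitrary descendant input. For every $d\in\Lambda$ with $(d,d)=4$,
\begin{equation}\label{eq:difference}
 \mathcal D(\mathbf t)\,\mathcal D(\mathbf t+\eps d)
 =\sum_{\substack{\{\beta,\beta'\}\subset\Phi\\ \beta+\beta'=d}}
   \sigma(\beta,\beta')\,
   \mathcal D(\mathbf t+\eps\beta)\,\mathcal D(\mathbf t+\eps\beta').
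\end{equation}
\end{introtheorem}

We continue \eqref{eq:hirota} over the $\lambda$-sphere and show that it is singular only at $\lambda=0$. The reduction to KdV near a branch point is due to Givental \cite{GiventalA}, and its use with sums over roots to Givental--Milanov \cite{GM}. Our product formula for the phase factors is a trigonometric analogue of theirs; periods with affine Weyl monodromy also underlie \cite{MST}. An equivariant theory has no Euler field to fix its $R$-matrix. We fix it by the partial large-radius method of Fang--Lan \cite{FL} and Brini--Ma \cite{BM}, applied to one arm of the diagram at a time, and we use the rank-two boundary value found in \cite{FL}. The same degenerations give the constants $b_{m,n}$ and the cocycle $\sigma$.

\section{The resolution theory and its periods}\label{sec:periods}
We first describe a multivalued map $x(t,\lambda)\in\h$ that solves the quantum differential equation. We need its behavior at infinity, at its branch points, and on certain boundary faces of the K\"ahler moduli.

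\subsection{Fixed geometry and the quantum product}
Let $\omega_j$ be the fundamental weights. Put $\omega=\omega_*$ and $N=(\omega,\omega)=|G|/4$. The roots orthogonal to $\omega$ form a system $\Phi_0$ with one factor of type $A$ for each arm. The state space is $H=\C1\oplus\h$, with pairing
\[
 \eta(1,1)=-1/N,\qquad \eta(1,a)=0,\qquad \eta(a,b)=(a,b)\qquad(a,b\in\h).
\]
We write its points as $t_01+t$, use $\nabla$ for the gradient with respect to $\eta$, and put $q_j=e^{-\alpha_j(t)}$. After taking derivatives we set $t_0=0$.

Along an arm with $k$ nodes, label the simple roots $\alpha_{(0)}=\alpha_*,\alpha_{(1)},\ldots,\alpha_{(k)}$ in outward order, and label $\omega_{(r)}$ and $q_{(r)}$ accordingly. Put $\omega_{(k+1)}=0$. The point $P$ at distance $m\geq1$ has tangent weights $(-m,m+1,-1)$. For $m\geq0$,
\begin{equation}\label{eq:ell}
 \ell_P=(m+1)\omega_{(m)}-m\omega_{(m+1)}
       =\omega+\sum_{r=1}^m r\alpha_{(r)}.
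\end{equation}
If $h$ is the point class of $E_*$, then $a|_{E_*}=\omega(a)-\alpha_*(a)h$. Hence
\begin{equation}\label{eq:triple}
 \int_Y\alpha_*\cup a\cup b=\omega(a)\alpha_*(b)+\alpha_*(a)\omega(b).
\end{equation}

After including the factor $-1$ from the line, the genus-zero formula of \cite{BG} reads
\begin{equation}\label{eq:delta}
 \Delta_{a,b}(t):=\exp(\partial_a\partial_bF_0)
  =\prod_{\gamma>0}\Bigl(2\sinh\frac{\gamma(t)}2\Bigr)^{\gamma(a)\gamma(b)},
 \qquad a,b\in\h.
\end{equation}
Its classical part is $\int_Yabc=\frac12\sum_{\gamma>0}\gamma(a)\gamma(b)\gamma(c)$. We write $\star$ for the quantum product.

\subsection{The period map}
Let $\widehat W=W\ltimes2\pi i\Lambda$ be the affine Weyl group. The orbit sums $\chi_j=\sum_{\mu\in W\omega_j}e^\mu$ identify $\h/\widehat W$ with $\C^l$. For regular $t$, define $x$ near $\lambda=0$ by
\begin{equation}\label{eq:period}
 \chi_j(x)=\chi_j(t)+\delta_{j*}\,\lambda e^{-t_0},\qquad
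 x=\sum_{n\geq0}x_n\lambda^n,\quad x_0=t.
\end{equation}
Thus $x$ lifts a line in $\C^l$, and its monodromy lies in $\widehat W$. It is the flow of the vector field $e=x_1$. Put $u=\log\lambda$ and $D=\lambda\partial_\lambda$, so that $\partial_1x=-Dx$.

\begin{proposition}[\cite{DZ,Dubrovin,BMS}]\label{prop:duality}
For $a\in H$ and $\varpi\in\h$,
\begin{equation}\label{eq:qde}
 \partial_a\nabla\varpi(x)=-D\bigl(a\star\nabla\varpi(x)\bigr).
\end{equation}
Moreover, $(\operatorname{Lie}_e\eta^{-1})(df,df')=\eta(e\star\nabla f,\nabla f')$ for all functions $f,f'$ on $H$.
\end{proposition}
\begin{proof}
Dubrovin--Zhang construct a Frobenius structure in the coordinates $t_0$ and $e^{(\omega_j,\omega)t_0/N}\chi_j(t)$. Its unit is $e$, its Euler field is $\partial_{t_0}$, and its intersection form is a constant multiple of $\eta^{-1}$. Let $C_a$ be multiplication by $a$ in that structure, and $U$ multiplication by the Euler field. The duality theorem of Brini--Ma--Strachan states that $U^{-1}C_a$ is the operator $a\star$.

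The components of $x$ are flat coordinates for the pencil of intersection forms. In a flat frame of the Dubrovin--Zhang metric, their gradients $\zeta$ satisfy the Gauss--Manin equations
\[
 (U+\lambda)\partial_a\zeta=-C_a\mathcal V\zeta,\qquad
 (U+\lambda)\partial_\lambda\zeta=-\mathcal V\zeta
\]
with a constant matrix $\mathcal V$ \cite{Dubrovin}. The flat connection of $\eta$ is $\partial_a+U^{-1}C_a\mathcal V$. Applied to $\zeta$, it gives $-U^{-1}C_aD\zeta$, which is \eqref{eq:qde}. The last assertion is the standard fact that the Lie derivative of the intersection form along the unit is the inverse Frobenius metric.
\end{proof}

\begin{lemma}\label{lem:infinity}
Up to the action of $\widehat W$, each branch of $x$ at infinity has a convergent Puiseux expansion
\[
 x=\frac{\omega}{N}\log\lambda+x^\infty+O(\lambda^{-c}),\qquad c>0.
\]
Here $x^\infty$ is independent of $t$ and regular for $\Phi_0$. If $w_\infty$ is the linear part of the monodromy of this branch, then every root of $\Phi_0$ lies in the image of the weight lattice under $1-w_\infty^{-1}$.
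\end{lemma}
\begin{proof}
Write $x=r\omega/N+x^\perp$ with $x^\perp\perp\omega$. Then
\[
 \chi_j(x)=e^{r(\omega_j,\omega)/N}
       \bigl(\chi_j^0(x^\perp)+O(e^{-r/N})\bigr),
\]
where $\chi_*^0=1$ and the other $\chi_j^0$ are the fundamental orbit sums of $\Phi_0$. All $(\omega_j,\omega)$ are positive. The limiting equations are therefore $e^r=\lambda$ and $\chi_j^0(x^\perp)=0$ for $j\ne*$. On an arm of type $A_k$ they say that the $k+1$ eigenvalues of $e^{x^\perp}$ are the roots of $y^{k+1}=(-1)^k$. These are distinct, so the implicit function theorem gives the expansion.

Write the monodromy as $x\mapsto w_\infty x+2\pi i\delta$. The expansion implies
\[
 w_\infty\omega=\omega,\qquad
 w_\infty x^\infty+2\pi i\delta=x^\infty+2\pi i\omega/N.
\]
Hence $w_\infty\in W(\Phi_0)$ and $\delta\in\alpha_*+\Z\Phi_0$. The projection of $-\alpha_*$ to an arm is the fundamental weight of an end node. Thus $w_\infty$ multiplies the eigenvalues on that arm by a primitive $(k+1)$st root of unity, and it is a $(k+1)$-cycle. The weight lattice projects onto that of $\Phi_0$. The last assertion follows because the differences of successive coordinates along a cycle generate the root lattice of $A_k$.
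\end{proof}

From now on $t$ is generic, so that the line in \eqref{eq:period} meets the discriminant transversally at smooth points $\lambda_i\ne0$. Put $u_i=\log\lambda_i$. Continuation along a path to $\lambda_i$ determines a \emph{vanishing root} $\pm\alpha$. In the local coordinate
\[
 s=\sqrt{2(u_i-u)}
\]
the components of $x$ orthogonal to $\alpha$ are even. The component $\alpha(x)$ is a constant in $2\pi i\Z$ plus an odd series $2v_is+O(s^3)$, with $v_i\ne0$.

\begin{lemma}\label{lem:branch}
There are $l+1$ branch points. The $u_i$ are canonical coordinates, and $\eta=\sum_iv_i^2du_i^2$. If $\eh_i=v_i^{-1}\partial_{u_i}$ is the normalized idempotent, then
\[
 g:=\tfrac12\nabla\alpha(x)=s^{-1}\eh_i+O(s).
\]
\end{lemma}
\begin{proof}
The discriminant $\prod_{\gamma>0}\sinh^2(\gamma(x)/2)$ is polynomial in $\lambda$. By Lemma~\ref{lem:infinity} its degree is $N^{-1}\sum_{\gamma>0}\gamma(\omega)$. In types $D_l,E_6,E_7,E_8$ the sum is $(l-2)(l+1),42,96,270$, while $N=l-2,6,12,30$. The degree is always $l+1$.

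The leading pole in \eqref{eq:qde} gives $\partial_au_i\,\partial_bu_i=\partial_{a\star b}u_i$. Now consider the rational form $(\partial_ax,\partial_bx)\,d\lambda/\lambda$. Its residues at $0$ and $\infty$ add up to $\eta(a,b)$, and its residue at $\lambda_i$ is $-v_i^2\partial_au_i\partial_bu_i$. This proves the formula for $\eta$, hence the independence of the $du_i$ and the expansion of $g$.
\end{proof}

\subsection{Degeneration to a chain}
Write $\chi_j(t)=e^{\omega_j(t)}\Pi_j(q)$, where $\Pi_j$ is a polynomial with constant term one. With $X=\lambda e^{-\omega(t)}$ and $x=t+\bar x$, equation \eqref{eq:period} becomes
\begin{equation}\label{eq:scaled}
 e^{\omega_j(\bar x)}\Pi_j\bigl((q_ie^{-\alpha_i(\bar x)})_i\bigr)
       =\Pi_j(q)+\delta_{j*}X.
\end{equation}
This system is holomorphic for all $q\in\C^l$. In particular, $e^{n\omega(t)}x_n$ is a power series in $q$ for $n\geq1$.

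\begin{lemma}\label{lem:chain}
Set $q_j=0$ outside the chain $\alpha_{(0)},\ldots,\alpha_{(k)}$, and write $q_{(r)}=\kappa_r/\kappa_{r+1}$. Then $\omega_j(\bar x)=0$ outside the chain, and
\[
 \omega_{(m)}(\bar x)=\sum_{r>m}\log(y_r/\kappa_r),
\]
where $y_0,\ldots,y_{k+1}$, with $y_r=\kappa_r$ at $X=0$, are the solutions of
\begin{equation}\label{eq:chain}
 X=\Bigl(\frac{\kappa_0}{y}-1\Bigr)\prod_{r=1}^{k+1}\Bigl(1-\frac y{\kappa_r}\Bigr).
\end{equation}
Near a generic point of this face, each critical value of \eqref{eq:chain} extends holomorphically in $q$ to a branch point of $x$. The coefficients of the expansion of $\alpha(x)$ in $s$ extend with it.
\end{lemma}
\begin{proof}
On the face, $\Pi_j$ retains the orbit of $\omega_j$ under the Weyl group of the chain. It equals one for $j$ outside the chain. The remaining equations fix all elementary symmetric functions of $y_0,\ldots,y_{k+1}$ except that of degree $k+1$, which increases by $X\kappa_1\cdots\kappa_{k+1}$. This is \eqref{eq:chain}. Where exactly two roots meet simply, the left side of \eqref{eq:scaled} has a fold whose critical locus maps transversally to the $X$-direction. Such a fold persists under a small change of $q$.
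\end{proof}

\section{The calibration and the descendant variables}\label{sec:calibration}
The expansions of $x$ at its branch points recover the $R$-matrix of $Y$. Its expansion at the origin recovers the descendant insertions of \eqref{eq:tau}. We check both identifications on the faces of Lemma~\ref{lem:chain}.

\subsection{The boundary calibration}
Let $R(z)\in\operatorname{End}(H)[[z]]$ be the Givental--Teleman matrix of the cohomological field theory of $Y$ \cite{GiventalQuant,Teleman}. In our convention $R^{-1}(\psi)$ is placed at the markings, and $R(z)\eh_ie^{u_i/z}$ solves $z\partial_aF=a\star F$. On odd Laurent series in $s$, let $D^{-1}$ denote the odd primitive.

\begin{proposition}\label{prop:r}
At every branch point, $g=R(-D^{-1})\,s^{-1}\eh_i$.
\end{proposition}
\begin{proof}
There is a unique series $\rho(z)=\eh_i+O(z)$ with $g=\rho(-D^{-1})s^{-1}$. By \eqref{eq:qde}, $\rho(z)e^{u_i/z}$ solves the quantum differential equation. A formal solution with a given exponential factor is unique up to a constant scalar series. Therefore $\rho=c_i(z)R\eh_i$ with $c_i\in1+z\C[[z]]$. We compute $c_i$ by comparing
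\[
 \rho^{\rm un}=v_i^{-1}\eta(1,\rho),\qquad
 R^{\rm un}=v_i^{-1}\eta(1,R\eh_i).
\]
Since $\eta(1,g)=-\frac12D\alpha(x)$, the first series is the stationary-phase expansion of $\int e^{u/z}d\alpha(x)$, normalized to start with one.

Put $\mathbf q=(q_j)_{j\ne*}$. At $\mathbf q=0$ only multiples of $E_*$ contribute, and every fixed stable map lands in one component of $Y^T$. Localization splits the theory into that of $E_*$ twisted by $\mathcal O(-2)\oplus\mathcal O$ and those of the isolated points twisted by their tangent spaces. This is the argument of \cite[Proposition~2.1]{FL}, and it does not depend on the lengths of the arms. The summands are semisimple for $q_*\ne0,1$. By \cite[Lemma~2.2]{FL}, the reconstruction matrix of a split semisimple theory is defined over its coefficient ring and commutes with specialization. Thus the coefficients of $R$ are power series in $\mathbf q$ over a finite extension of $\C((q_*))$, and $R|_{\mathbf q=0}$ is the direct sum of the matrices of the summands.

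The coefficients of $\rho$ are algebraic functions of $q$, so the same holds for $R\eh_i$. These power series consequently converge near $\mathbf q=0$ for generic small $q_*$. We may therefore reach the boundary by an iterated limit. First pass to the chain through one arm. Then $\alpha(x)$ is the logarithm of the ratio of two colliding roots of \eqref{eq:chain}, and $\rho^{\rm un}$ becomes the normalized expansion of
\begin{equation}\label{eq:thimble}
 \int X(y)^{1/z}\,\frac{dy}{y}
\end{equation}
at their critical point. Next let $q_{(1)},\ldots,q_{(k)}$ tend to zero.

For each $1\leq m\leq k$, one critical point has the size of $\kappa_{m+1}$. In the coordinate $y/\kappa_{m+1}$, the rescaled function $X$ tends to $y^m(1-y)$. By \eqref{eq:ell}, the differential $du_i$ tends to $dt_0+\ell_P$, where $P$ has distance $m$. So this branch point belongs to the summand of $P$. The integral \eqref{eq:thimble} becomes the beta function $\mathrm B(m/z,1+1/z)$, and Stirling's formula gives
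\[
 \log\rho^{\rm un}\longrightarrow
 \sum_{j\geq1}\frac{B_{2j}}{2j(2j-1)}
 \bigl(m^{1-2j}+1-(m+1)^{1-2j}\bigr)z^{2j-1}.
\]
For a point with tangent weights $w_1,w_2,w_3$, quantum Riemann--Roch \cite{CG} gives
\[
 \log R=-\sum_{j\geq1}\frac{B_{2j}}{2j(2j-1)}\sum_{r=1}^3(z/w_r)^{2j-1}.
\]
The two series agree for the weights $(-m,m+1,-1)$.

The remaining two critical points tend to those of $X=(q_*/y-1)(1-y)$. By \cite[Section~3.4.2]{FL}, which rests on \cite[Theorem~7.1]{FLZ}, the matrix of the curve summand is the stationary-phase matrix of this function with kernel $dy\,dy'/(y-y')^2$. That is, its entries are the expansions of $\int X^{1/z}\mathcal B_j$, where $\mathcal B_j$ is the kernel evaluated at the $j$th critical point in the coordinate $s$. Comparison of double poles shows that $\sum_jv_j\mathcal B_j$ is proportional to $d(d\log y/d\log X)$. Integration by parts then identifies $R^{\rm un}$ with the normalized expansion of \eqref{eq:thimble}.

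The three arms and the curve account for all $l+1$ branch points. Hence every $c_i$ equals one.
\end{proof}

\subsection{Descendants of the fixed points}
Double brackets denote correlators with background $t_01+t$. Define
\[
 \eta(a,S(z)b)=\eta(a,b)+
 \Bigl\langle\!\!\Bigl\langle a,\frac b{z-\psi}\Bigr\rangle\!\!\Bigr\rangle_0,
 \qquad J_P(z)=\eta(1,S(z)[P]).
\]
Then $z\partial_aS=a\star S$ and $S(z)[P]=z\nabla J_P(z)$. The function $J_P$ is $e^{(t_0+\ell_P(t))/z}$ times a power series in $q$ with constant term one.

\begin{proposition}\label{prop:leaves}
The coefficients of this power series are rational in $z$ and regular at $z=-1/n$ for every $n\geq1$. Moreover,
\begin{equation}\label{eq:leaves}
 \ell_P(x_n)=-\frac{b_{m(P),n}}{n}J_P(-1/n),\qquad
 \nabla\ell_P(x_n)=b_{m(P),n}\,S(-1/n)[P].
\end{equation}
\end{proposition}
\begin{proof}
Consider a solution $e^{(t_0+\ell(t))/z}\sum_{\beta\geq0}q^\beta G_\beta$ of the quantum differential equation. For each $a\in\h$, the equation expresses
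\[
 \bigl(\ell(a)-z\beta(a)-a\cup\bigr)G_\beta
\]
through lower coefficients. The joint eigenvalues of the operators $a\cup$ are the $\ell_{P'}$. Thus $G_\beta$ is determined, rationally and regularly in $z$, unless $\ell-z\beta=\ell_{P'}$ for some $P'$. Take $z=-1/n$ and $\ell=\ell_P$. By \eqref{eq:ell}, such an exceptional $\beta$ is supported on a single arm, and does not involve $\alpha_*$. If $P\ne P_*$, it is the arm of $P$.

It therefore suffices to prove regularity and \eqref{eq:leaves} for the terms supported on a single arm. Indeed, the recursion then gives regularity for all terms. By \eqref{eq:qde}, both sides of the second identity are solutions of the displayed form with $\ell=\omega$, and the recursion forces them to agree. If $P\ne P_*$ does not lie on the chosen arm, both sides vanish there, by Lemma~\ref{lem:chain} and \eqref{eq:ell}. So let $P$ have distance $m\geq0$ on the arm, and set $\kappa_0=0$ in \eqref{eq:chain}.

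Normalize $\kappa_{m+1}=1$. Then
\[
 \lambda e^{-\ell_P(t)}=(-1)^{m+1}y^m(1-y)U(y),\qquad
 U(y)=\prod_{r=1}^m(1-\kappa_r/y)\prod_{r>m+1}(1-y/\kappa_r).
\]
By Lagrange inversion, the coefficient of $X^n$ in $\log y_r$ is $n^{-1}\operatorname{Res}_{y=\kappa_r}X^{-n}dy/y$. There is no residue at infinity. Summing the residues as prescribed by \eqref{eq:ell} gives
\[
 \ell_P(x_n)=-\frac{(-1)^{(m+1)n}}{n}e^{-n\ell_P(t)}
 \Bigl((m+1)\oint_{|y|=1/2}-\,m\oint_{|y|=2}\Bigr)
 \frac{U(y)^{-n}}{y^{mn}(1-y)^n}\frac{dy}{2\pi iy}.
\]
Expand $U^{-n}$ in $q$. Each coefficient is a Laurent polynomial in $y$ and a polynomial in $n$. Let $\varphi(j)$ be the polynomial $\binom{(m+1)n-j-1}{n-1}$ in $j$; it vanishes for $mn<j<(m+1)n$. The monomial $y^j$ contributes $(m+1)\varphi(j)$ to the integrals if $j<(m+1)n$, and $m\varphi(j)$ otherwise.

In both cases this contribution equals $\binom{(m+1)n}{n}r_j(n)$, where $r_j$ is the rational function
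\[
 r_j(\nu)=\prod_{i=0}^{j-1}\frac{m\nu-i}{(m+1)\nu-1-i}\quad(j\geq0),
 \qquad
 r_j(\nu)=\prod_{i=1}^{-j}\frac{(m+1)\nu-1+i}{m\nu+i}\quad(j<0).
\]
For $j<(m+1)n$ one has $r_j(n)=\varphi(j)/\varphi(0)$ directly. For $j\geq(m+1)n$, one numerator factor and one denominator factor vanish at $\nu=n$. Their ratio is $m/(m+1)$, and the other factors give $\varphi(j)/\varphi(0)$. In particular $r_j$ is regular at every positive integer.

It follows that the series
\[
 e^{-\nu(t_0+\ell_P(t))}\sum_jr_j(\nu)\,[y^j]U(y)^{-\nu}
\]
specializes at $\nu=n$ to $-n\ell_P(x_n)/b_{m,n}$. Its coefficients are rational in $\nu$, and its gradient satisfies the recursion on the arm at every $z=-1/n$. It therefore satisfies the recursion for all $z=-1/\nu$. For generic $z$ the leading term determines the solution, so this series is the part of $J_P(-1/\nu)$ supported on the arm.
\end{proof}

\subsection{The ancestor form of the tau function}
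For $w(z)=\sum_kw_kz^k\in H[[z]]$, let
\[
 \A(w)=\exp\sum_{r\geq1,\ 2g-2+r>0}
   \frac{(-1)^{g-1}\eps^{2g-2+r}}{r!}
   \langle\!\langle w(\bar\psi),\ldots,w(\bar\psi)\rangle\!\rangle_{g,r}
\]
be the ancestor potential at $t$. Each coefficient in $\eps$ is a polynomial in finitely many $w_k$. For $\varpi\in\h$ and $n\geq0$ put
\[
 w_{\varpi,n}=\frac{\nabla\varpi(x_n)}{1+nz},\qquad
 I_\varpi(\lambda)=\sum_{n\geq0}\lambda^nw_{\varpi,n}
       =\sum_{k\geq0}(-zD)^k\nabla\varpi(x).
\]
Thus $w_{\varpi,0}=\varpi$. Define a symmetric bilinear form on the span of these inputs by
\begin{equation}\label{eq:form}
 B(\varpi,\varpi')=\partial_\varpi\partial_{\varpi'}F_0,\qquad
 B(w_{\varpi,n},w_{\varpi',n'})
 =-\frac{\eta(\nabla\varpi(x_n),\nabla\varpi'(x_{n'}))}{n+n'}
 \quad(n+n'>0).
\end{equation}

The ancestor--descendant formula \cite[Section~5]{GiventalQuant} turns a stable insertion $v/(1-\psi/z)$ into $S(z)v/(1-\bar\psi/z)$. The genus-zero two-point function, with its unstable term, is
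\[
 \frac{zz'}{z+z'}\,\eta(S(z)v,S(z')v'),
\]
and the string equation expresses the one-point function through $J_P$. Proposition~\ref{prop:leaves} now shows that \eqref{eq:tau} is well defined and that
\begin{equation}\label{eq:ancestor}
 \tau_a(p)=e^{L(a,p)-B(w,w)/2}\A(w),\qquad
 w=a+\sum_{n\geq1}n\,w_{p_n,n},
\end{equation}
with $L$ affine-linear. The shift $(a,p)\mapsto(a+\beta,p+\beta[\lambda])$ adds $I_\beta(\lambda)$ to $w$. By Proposition~\ref{prop:r} the coefficients of $\A$ are analytic in $t$, so it is enough to verify the equations at generic $t$.

Let $w'$ be the input attached to $(b,p')$. Define a scalar function $C_\beta$ and an $\h$-valued function $\phi$ by
\begin{align*}
 C_\beta&=\lambda^2e^{-B(I_\beta,I_\beta)},\\
 \beta(\phi)&=\pi i(\beta^{\rm ev},a-b)-(\beta,a-b)\log\lambda
       +\sum_n(\beta,p_n-p_n')\lambda^{-n}+B(I_\beta,w-w').
\end{align*}
After division by the exponential prefactors of $\tau_a(p)\tau_b(p')$, the series \eqref{eq:hirota} becomes
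\begin{equation}\label{eq:normalized}
 \mathcal S=\sum_{\beta\in\Phi}\mathcal T_\beta-\frac12\sum_\varpi\mathcal H_\varpi.
\end{equation}
Here $\varpi$ runs through an orthonormal basis of $\h$, and
\begin{align}
 \mathcal T_\beta&=\sigma(\beta,\beta)\,C_\beta\,e^{\beta(\phi)}
             \A(w-I_\beta)\A(w'+I_\beta),\label{eq:root-term}\\
 \mathcal H_\varpi&=\Bigl(\no{\bigl(D\varpi(\phi)-\partial_{DI_\varpi}
       +\partial'_{DI_\varpi}\bigr)^2}-2B(DI_\varpi,DI_\varpi)\Bigr)\A(w)\A(w').
       \label{eq:cartan-term}
\end{align}
The derivatives $\partial,\partial'$ act on the arguments of the two copies of $\A$.

\section{The phase factors}\label{sec:phase}
The scalar factors in \eqref{eq:normalized} are normalized at $\lambda=0$, whereas the KdV equations are normalized at a branch point. This section compares the two normalizations.

\subsection{Translation invariance}
Write $B_{\beta,d}(t;\lambda,\mu)=B(I_\beta(\lambda),I_d(\mu))$. Equations \eqref{eq:qde} and \eqref{eq:form} give
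\begin{align}
 (D_\lambda+D_\mu)B_{\beta,d}
   &=(\beta,d)-\eta\bigl(\nabla\beta(x(\lambda)),\nabla d(x(\mu))\bigr),
          \label{eq:b-euler}\\
 \partial_cB_{\beta,d}
   &=\eta\bigl(c\star\nabla\beta(x(\lambda)),\nabla d(x(\mu))\bigr)
          \qquad(c\in\h).\label{eq:b-variation}
\end{align}
In particular,
\begin{equation}\label{eq:log-derivatives}
 D\log C_\beta=\eta(\nabla\beta(x),\nabla\beta(x)),\qquad
 D\,B(DI_\varpi,DI_\varpi)=-\eta(D\nabla\varpi(x),D\nabla\varpi(x)).
\end{equation}
Decompose $\phi=\phi_0+\sum_{n\geq1}\phi_n$, where $\phi_n$ is linear in $p_n-p_n'$. Then
\begin{equation}\label{eq:phi-ode}
 D\phi_0=-\partial_{a-b}x,\qquad
 (D+n)\phi_n=-n\,\partial_{c_n}x,\qquad c_n=\nabla(p_n-p_n',x_n).
\end{equation}
These equations continue every term of \eqref{eq:normalized} along any path in $\C^*$ that avoids the branch points.

\begin{lemma}\label{lem:translation}
One has $B_{\beta,d}(t;\lambda,\mu)=B_{\beta,d}(x(t,\mu);\lambda-\mu,0)$. Consequently
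\begin{equation}\label{eq:c-product}
 C_\beta=\lambda^2/\Delta_{\beta,\beta}(x(t,\lambda)).
\end{equation}
\end{lemma}
\begin{proof}
The operator $\mathcal L=\partial_\lambda+\partial_\mu-\partial_e$ annihilates $x(\lambda)$ and $x(\mu)$. Apply it to \eqref{eq:b-euler}. By Proposition~\ref{prop:duality} and \eqref{eq:b-variation}, the right side becomes $\partial_eB_{\beta,d}$. Since $[\mathcal L,D_\lambda+D_\mu]=\partial_\lambda+\partial_\mu$, we obtain
\[
 (D_\lambda+D_\mu+1)\mathcal LB_{\beta,d}=0.
\]
The first operator is injective on power series, so $\mathcal LB_{\beta,d}=0$. Integrating along $\mathcal L$ proves the identity, and $\mu=\lambda$ gives \eqref{eq:c-product}.
\end{proof}

\begin{lemma}\label{lem:equivariance}
For $\beta,d\in\Lambda$, the function $\sigma(\beta,d)\Delta_{\beta,d}(t)$ is invariant under $\widehat W$, acting affinely on $t$ and linearly on $\beta,d$.
\end{lemma}
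\begin{proof}
The simple reflection in $\alpha_j$ multiplies $\Delta_{\beta,d}$ by $(-1)^{\alpha_j(\beta)\alpha_j(d)}$. For a node at even distance, $\sigma(\alpha_j,d)=(-1)^{\alpha_j(d)}$ and $\sigma(\beta,\alpha_j)=1$. For a node at odd distance, $\sigma(\alpha_j,d)=1$ and $\sigma(\beta,\alpha_j)=(-1)^{\alpha_j(\beta)}$. In either case $\sigma(\beta,d)$ changes by the same sign as $\Delta_{\beta,d}$.

Translation by $2\pi i\alpha_j$ multiplies $\Delta_{\beta,d}$ by $-1$ raised to the power
\[
 \sum_{\gamma>0}\gamma(\alpha_j)\gamma(\beta)\gamma(d)=-2\int_{E_j}\beta\cup d.
\]
This is even, because the classes are integral and $E_j$ is compact.
\end{proof}

\subsection{Values at the branch points}
For $\beta,d\in\Lambda$ define
\[
 \mathcal E_{\beta,d}(t,\lambda)
   =\sigma(\beta,d)\,\lambda^{-(\beta,d)}\exp B_{\beta,d}(t;\lambda,0).
\]

\begin{proposition}\label{prop:phase}
Continue along a simple path from $0$ to a branch point, avoiding the other branch points, and let $\alpha$ be its vanishing root. Then $\mathcal E_{\alpha,d}$ is the exponential of an odd power series in $s$.
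\end{proposition}
\begin{proof}
By \eqref{eq:b-euler} and \eqref{eq:b-variation},
\[
 D\log\mathcal E_{\alpha,d}=-\partial_d\alpha(x),\qquad
 \partial_c\log\mathcal E_{\alpha,d}=\partial_{c\star d}\alpha(x).
\]
Both are odd in $s$, with at most a simple pole. Hence $\log\mathcal E_{\alpha,d}$ is an odd power series plus a constant, and the constant is unchanged when $t$ and the path are deformed. We must show that $\mathcal E_{\alpha,d}=1$ at $s=0$.

Replace $t$ by $x(t,\mu)$ and move $\mu$ along the path. This translates all branch points by $-\mu$ and shortens the path. We may thus assume that $t$ is close to a generic point of an affine mirror of $\widehat W$, and that the path is the short segment to the corresponding branch point. All affine mirrors are conjugate. By Lemma~\ref{lem:equivariance} we may take the mirror $\alpha_*(t)=0$, with $\alpha=\alpha_*$. Its generic points form a connected set. We may therefore keep $\alpha_*(t)$ small and let all $q_j$, $j\ne*$, tend to zero. By \eqref{eq:triple} and \eqref{eq:scaled}, $\mathcal E_{\alpha,d}$ is holomorphic in this limit as a function of $q$ and $X$.

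On this face put $2\theta=\alpha(x)$, $2\theta_0=\alpha(t)$ and $K=e^{\omega(t)-\theta_0}$. Equation \eqref{eq:scaled} says that $\lambda=2K(\cosh\theta-\cosh\theta_0)$. Differentiating in the direction $d$ at fixed $\lambda$, we find
\[
 \partial_\theta\log\mathcal E_{\alpha,d}
 =-\frac{\alpha(d)\sinh\theta_0}{\cosh\theta-\cosh\theta_0}+2\omega(d)-\alpha(d).
\]
Equations \eqref{eq:triple} and \eqref{eq:delta} give the normalization
\[
 \Delta_{\alpha,d}(t)
 =e^{(2\omega(d)-\alpha(d))\theta_0}(4K\sinh^2\theta_0)^{\alpha(d)}.
\]
It follows that
\[
 \mathcal E_{\alpha,d}=\sigma(\alpha,d)\,
 e^{(2\omega(d)-\alpha(d))\theta}
 \left(\frac{\sinh\frac12(\theta+\theta_0)}{\sinh\frac12(\theta-\theta_0)}\right)^{\alpha(d)}.
\]
At the branch point $\theta=0$ this is $\sigma(\alpha_*,d)(-1)^{\alpha_*(d)}=1$.
\end{proof}

Fix such a path. With $g$ as in Lemma~\ref{lem:branch}, define for any ancestor input $v=\sum_kv_kz^k$ the odd power series
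\[
 \xi_v(u)=-\sum_{k\geq0}\eta(v_k,D^{-k-1}g).
\]

\begin{corollary}\label{cor:local}
Near the branch point,
\begin{equation}\label{eq:local-phi}
 \alpha(\phi)\in2\xi_{w-w'}+2\pi i\Z.
\end{equation}
For two nearby points $\lambda,\mu$, expanded in the region $|s(\lambda)|<|s(\mu)|$,
\begin{equation}\label{eq:local-two}
 \exp\bigl(4\xi_{I_{\alpha/2}(\mu)}(u)\bigr)
 =\sigma(\alpha,\alpha)\,\frac{\exp B_{\alpha,\alpha}(t;\lambda,\mu)}{(\lambda-\mu)^2}.
\end{equation}
\end{corollary}
\begin{proof}
For $\mu$ on or near the path, Lemma~\ref{lem:translation} gives
\[
 \sigma(\alpha,d)(\lambda-\mu)^{-\alpha(d)}\exp B_{\alpha,d}(t;\lambda,\mu)
       =\mathcal E_{\alpha,d}(x(t,\mu),\lambda-\mu).
\]
By Proposition~\ref{prop:phase}, this function has a logarithm that is an odd power series in $s(\lambda)$. By \eqref{eq:b-euler}, the operator $D_\lambda+D_\mu$ sends that logarithm to $-2\eta(g,\nabla d(x(\mu)))$. A telescoping sum shows that it sends $2\xi_{I_d(\mu)}(u)$ to the same function. The operator is injective on odd power series in $s(\lambda)$, since $D_\lambda=-s^{-1}\partial_s$ lowers the leading order. So the two series coincide. Expansion at $\mu=0$ and linearity in $d$ give \eqref{eq:local-phi}. The case $d=\alpha$, with $\mu$ near the branch point, is \eqref{eq:local-two}.
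\end{proof}

\section{The Hirota equations}\label{sec:hirota}
We show that \eqref{eq:normalized} is regular at each branch point and tends to zero at infinity. The difference equations are then read off from its constant term.

\subsection{The KdV identities}
Keep the notation of Corollary~\ref{cor:local} and put $I=I_{\alpha/2}$. For a function $F$ of two arbitrary ancestor inputs define
\[
 (\Gamma_\pm(u)F)(v,v')=e^{\pm\xi_{v-v'}(u)}F(v\mp I,v'\pm I),\qquad
 \Psi(u)=s^{-1}(\Gamma_+(u)-\Gamma_-(u)).
\]
Below, $\lambda',u',s'$ denote the coordinates of a second point near the branch point.

\begin{lemma}\label{lem:kdv}
The series $\Psi(u)(\A\otimes\A)$ contains no negative powers of $s$. The series $(u'-u)\Psi(u')\Psi(u)(\A\otimes\A)$ contains no negative powers of $s$ or $s'$. Both are even in each variable.
\end{lemma}
\begin{proof}
We follow the conjugation argument of \cite{GiventalA}. Put $y=R^{-1}v$. Up to a constant factor, the Givental--Teleman formula is
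\[
 \A(v)=e^{-V(\partial_y,\partial_y)/2}\prod_j\A_j(y),\qquad
 V(z,z')=\frac{1-R^{-1}(z)R^{-1}(z')^T}{z+z'}.
\]
The minus sign in the exponent comes from the genus parameter $-\eps^2$. The factor $\A_j$ is a rescaled and translated Witten--Kontsevich function of the $\eh_j$-component of $y$. By the dimension constraint, the sign $(-1)^{g-1}$ is absorbed by a sign $(-1)^{k+1}$ for each insertion $\psi^k$. Hence $\A_i$ is a KdV tau function in the times $(-1)^k\eta(y_k,\eh_i)/(2k+1)!!$ \cite{Kontsevich}.

Let $\xi^0,I^0,\Psi^0$ be defined with $s^{-1}\eh_i$ in place of $g$. Explicitly,
\[
 \xi^0_y=\sum_k\frac{(-1)^k\eta(y_k,\eh_i)}{(2k+1)!!}s^{2k+1},\qquad
 I^0=\sum_k(-z)^k(2k-1)!!\,s^{-2k-1}\eh_i.
\]
The KdV bilinear identity says exactly that $\Psi^0(\A_i\otimes\A_i)$ has no negative powers of $s$.

Put $f=\sum_{k\in\Z}(-zD)^kg$, and define $f^0$ in the same way. Proposition~\ref{prop:r} says that $f=R(z)f^0$. We have $I=[f]_+$ and $\xi_v=\operatorname{Res}_z\eta(v(-z),f(z))$. Since $R$ is symplectic,
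\[
 \xi_v=\xi_y^0,\qquad R^{-1}I=I^0+J,\qquad
 J=\operatorname{Res}_{z'}V(z,-z')f^0(z').
\]
The coefficients of $J$ are odd power series in $s$. Conjugation by $e^{-V/2}$ sends multiplication by $\xi^0_y$ to $\xi^0_y-\partial_J$. On two copies it therefore sends $\Psi^0$ to $e^{-\xi_J^0}\Psi$. The scalar is an even power series with constant term one. This proves the first assertion.

The same formulas give
\[
 \xi_{I(\lambda')}(u)=\frac12\log\frac{s'+s}{s'-s}+\xi^0_{J(\lambda')}(u).
\]
The last term is a symmetric power series in $s,s'$. It converges by Cauchy's estimates, since \eqref{eq:local-two} represents it by a holomorphic function for $|s|<|s'|\ll1$. For signs $\iota,\iota'$ we have
\begin{equation}\label{eq:product}
 \Gamma_{\iota'}(u')\Gamma_\iota(u)
 =\exp\bigl(-2\iota\iota'\xi_{I(\lambda')}(u)\bigr)\,
    \no{\Gamma_{\iota'}(u')\Gamma_\iota(u)},
\end{equation}
where normal ordering places both shifts to the right of both exponentials. Multiplication by $u'-u$ turns the singular scalar factor into $-\frac12(s'-\iota\iota's)^2$. Thus each $\eps$-coefficient of the second series is a Laurent series in $s,s'$ with bounded pole orders, symmetric under their exchange. It has no pole in $s$ by the first assertion, and hence none in $s'$. Evenness follows because $s\mapsto-s$ exchanges $\Gamma_+$ and $\Gamma_-$.
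\end{proof}

\subsection{Regularity at the branch points}
\begin{proposition}\label{prop:regular}
Each coefficient of $\mathcal S$ in $\eps,p,p'$ is a single-valued holomorphic function of $\lambda\in\C^*$.
\end{proposition}
\begin{proof}
Each coefficient is meromorphic near $0$. It suffices to prove that it is holomorphic at each branch point after continuation along a simple path, since the resulting loops generate the monodromy. Choose an orthonormal basis containing $\alpha/\sqrt2$, and group the roots by their pairing with $\alpha$.

For $\varpi\perp\alpha$, the function $\varpi(x)$ is holomorphic at the branch point, jointly in $t$ and $\lambda$. By \eqref{eq:log-derivatives} and \eqref{eq:phi-ode}, so are $\mathcal H_\varpi$ and the terms $\mathcal T_\beta$ with $\beta\perp\alpha$.

The roots with $(\beta,\alpha)=\pm1$ form pairs $\beta_\pm=\varpi\pm\alpha/2$ with $\varpi\perp\alpha$. The odd series $\xi_{I_\varpi(\lambda)}(u)$ has derivative $-\eta(\nabla\varpi(x),g)$, and $\eta(g,g)=s^{-2}+O(1)$. Hence \eqref{eq:log-derivatives} gives
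\[
 \sigma(\beta_\pm,\beta_\pm)C_{\beta_\pm}
     =k_\pm\,s^{-1}G(s^2)\exp(\mp2\xi_{I_\varpi}),
\]
with constants $k_\pm$ and one invertible power series $G$. By \eqref{eq:c-product} and Lemma~\ref{lem:equivariance}, the substitution $s\mapsto-s$ exchanges the two left sides. So $k_-=-k_+$. By \eqref{eq:local-phi}, the sum $\mathcal T_{\beta_+}+\mathcal T_{\beta_-}$ is an even power series times
\[
 \bigl(\Psi(u)(\A\otimes\A)\bigr)(w-I_\varpi,w'+I_\varpi).
\]
It is regular by Lemma~\ref{lem:kdv}.

It remains to treat $\mathcal T_\alpha+\mathcal T_{-\alpha}-\mathcal H_{\alpha/2}$. Put $c=C_\alpha^{1/4}$. By \eqref{eq:log-derivatives}, this is $s^{-1}$ times an invertible even series. With $\delta=u'-u$, Lemma~\ref{lem:kdv} shows that
\[
 \mathcal W=\delta\,c(u')c(u)\,
 (\Gamma_+-\Gamma_-)(u')\,(\Gamma_+-\Gamma_-)(u)\,(\A\otimes\A),
\]
evaluated at $(w,w')$, is regular in $u,u'$. We expand it along $\delta=0$. By \eqref{eq:local-two},
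\[
 \exp\bigl(2\xi_{I(\lambda')}(u)\bigr)
 =k\,\frac{\exp\bigl(2B(I(\lambda'),I(\lambda))\bigr)}{\lambda'-\lambda},
 \qquad k^2=\sigma(\alpha,\alpha).
\]
Insert this into \eqref{eq:product}. The two products with equal signs contribute
\[
 k\delta^2(\mathcal T_\alpha+\mathcal T_{-\alpha})+O(\delta^3).
\]
Writing $I^\delta=I(\lambda')-I(\lambda)$, the two products with opposite signs contribute
\[
 -\frac{k\delta}{2\sinh(\delta/2)}\,e^{-B(I^\delta,I^\delta)}
 \sum_\pm e^{\pm\alpha(\phi(\lambda')-\phi(\lambda))/2}
       \A(w\mp I^\delta)\A(w'\pm I^\delta).
\]
Taylor expansion and \eqref{eq:cartan-term} now give
\[
 k^{-1}\mathcal W=\Bigl(-2+\frac{\delta^2}{12}\Bigr)\A(w)\A(w')
   +\delta^2\bigl(\mathcal T_\alpha+\mathcal T_{-\alpha}-\mathcal H_{\alpha/2}\bigr)
   +O(\delta^3).
\]
The coefficient of $\delta^2$ is regular, as required.
\end{proof}

\subsection{The point at infinity}
\begin{theorem}\label{thm:hirota}
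For all $a,b\in\Lambda$, each coefficient of $\mathcal S_{a,b}(\lambda)$ belongs to $\lambda^{-1}\C[\lambda^{-1}]$. In particular, \eqref{eq:tau} solves the homogeneous Kac--Wakimoto hierarchy.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:regular}, we need only show that $\mathcal S\to0$ coefficientwise as $\lambda\to\infty$. Use the expansion of Lemma~\ref{lem:infinity}, replacing $\omega$ and $\Phi_0$ by their Weyl translates for the chosen branch. Up to negative powers of $\lambda$, it gives
\[
 I_\varpi\longrightarrow(\varpi,\omega)\,1,\qquad DI_\varpi\longrightarrow0,
 \qquad D\log C_\beta\longrightarrow-(\beta,\omega)^2/N.
\]
Thus $C_\beta$ tends to zero for $\beta\notin\Phi_0$ and has a finite limit $C_\beta^\infty$ for $\beta\in\Phi_0$. By \eqref{eq:log-derivatives}, the function $\sum_\varpi B(DI_\varpi,DI_\varpi)$ has a finite limit $r^\infty$. By \eqref{eq:phi-ode}, each $\phi_n$ has a finite limit and $D\phi_n\to0$. For $n\geq1$ that limit is a multiple of $\omega$. Consequently
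\begin{equation}\label{eq:limit}
 \mathcal S\longrightarrow
 \Bigl(r^\infty+\sum_{\beta\in\Phi_0}
       \sigma(\beta,\beta)C_\beta^\infty e^{\beta(\phi_0(\infty))}\Bigr)\A(w)\A(w').
\end{equation}

We claim that all the exponentials equal one. Around $0$, the monodromy of $\phi_0$ is translation by an element of $2\pi i\Lambda$. By \eqref{eq:local-phi}, its monodromy around a branch point is an affine reflection in $\widehat W$, with the same linear part as for $x$. Its monodromy at infinity therefore lies in $\widehat W$ and has linear part $w_\infty$. This transformation fixes the constant term of the Puiseux expansion, so
\[
 (1-w_\infty)\phi_0(\infty)\in2\pi i\Lambda.
\]
Pair with the weight lattice and apply Lemma~\ref{lem:infinity}. We obtain $\beta(\phi_0(\infty))\in2\pi i\Z$ for all $\beta\in\Phi_0$, as claimed.

The scalar in \eqref{eq:limit} is thus independent of $a,b,p,p'$ and $\eps$. Evaluate it at $a=b$, $p=p'$ and $\eps=0$. There
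\[
 \mathcal S=\sum_\beta\sigma(\beta,\beta)C_\beta+\sum_\varpi B(DI_\varpi,DI_\varpi)
\]
is entire and bounded, and it vanishes at $\lambda=0$. By Liouville's theorem it is zero. Hence the scalar vanishes, and $\mathcal S\to0$ in general.
\end{proof}

\subsection{Difference equations for the full potential}
Only $l$ descendant classes occur in \eqref{eq:tau}, although $H$ has dimension $l+1$. No information is lost by this restriction.

\begin{corollary}\label{cor:complete}
For every $K$, the inputs $w_{\varpi,n}$, $n\geq0$, span $H[z]/(z^K)$. The functions $\tau_a$ and the quantum product determine all descendant invariants of $Y$.
\end{corollary}
\begin{proof}
A linear functional annihilating these inputs gives a relation
\[
 \sum_{k<K}\eta(c_k,D^k\nabla\varpi(x))=0\qquad\text{for all }\varpi\in\h,
\]
with $c_k\in H$. Continue it to each branch point and take $\varpi$ to be the vanishing root. By Lemma~\ref{lem:branch}, the last nonzero $c_k$ is orthogonal to every $\eh_i$, which is impossible. This proves the first assertion.

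The lattice $\Lambda$ is Zariski dense in $\h$. Hence \eqref{eq:ancestor} determines every polynomial coefficient of $\A$. These coefficients give the stable ancestor correlators with at least one marking, and $\tau_0(0)$ gives the unmarked ones. The quantum product determines $S$, and the ancestor--descendant formula recovers the descendants.
\end{proof}

\begin{theorem}\label{thm:difference}
Equation \eqref{eq:difference} holds for every $d\in\Lambda$ with $(d,d)=4$ and every $\mathbf u\in H[\psi]$.
\end{theorem}
\begin{proof}
Take $a=b+d$ and $p=p'$ in \eqref{eq:hirota}. Every root has $(\beta,d)\leq2$, with equality precisely when $\beta'=d-\beta$ is a root. Only these roots contribute to the constant term. They satisfy $(\beta,\beta')=0$, so $\sigma(\beta,\beta+d)=\sigma(\beta,\beta')=\sigma(\beta',\beta)$. The normally ordered term contributes $-2\tau_{b+d}\tau_b$. Theorem~\ref{thm:hirota} gives
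\[
 \tau_b\tau_{b+d}=\sum_{\{\beta,\beta'\}}\sigma(\beta,\beta')\,\tau_{b+\beta}\tau_{b+\beta'}.
\]
By \eqref{eq:ancestor}, this is equivalent to
\[
 \A(w)\A(w+d)=\sum_{\{\beta,\beta'\}}
     \sigma(\beta,\beta')\Delta_{\beta,\beta'}(t)\,\A(w+\beta)\A(w+\beta').
\]
At each order in $\eps$ the identity is polynomial in $w$. By Corollary~\ref{cor:complete} it holds for every ancestor input. Take $w=[S(z)\mathbf u(z)]_+$. Then $\mathcal D(t+\eps\mathbf u)$ is $\A(w)$ times the exponential of an affine-linear function of $\mathbf u$ minus $\frac12\langle\!\langle\mathbf u,\mathbf u\rangle\!\rangle_0$. In \eqref{eq:difference} these exponentials leave exactly the factor $\Delta_{\beta,\beta'}(t)$, which proves the theorem.
\end{proof}

\end{document}
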